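\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Existence time for Whitham-type models]{A short proof of the improved
existence time for the Whitham equation and a Whitham-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

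\begin{abstract}
Pilod, Selberg, Taki, and Tesfahun proved that the Whitham equation, and a
Whitham-Boussinesq system in dimension $d=1,2$, are well-posed at regularity
$s>1+\frac{5d}{8}$ for times of order
$\epsilon^{-\frac{d+3}{4}}(\mu/\epsilon)^{\frac14^-}$. Here $\epsilon$ measures
nonlinearity and $\mu$ shallowness.

We give one short proof for all three models. Adding a damping term to both sides
of the equation replaces the refined Strichartz estimates by a single use of
Duhamel's formula. Taking the square root of the depth as unknown replaces the
solution-dependent energy by a fixed Hilbert norm and takes non-cavitation out of
the bootstrap. No earlier well-posedness theorem is used. The argument also
reaches the exponent $\frac14$ when $d=1$, and gives the time $\epsilon^{-\frac54}$
uniformly in $\mu$ when $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
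Let $\epsilon,\mu\in(0,1]$, and let $K$ be the Fourier multiplier
\[
  K=\sqrt{\mathcal T_\mu}(D),\qquad
  \mathcal T_\mu(\xi)=\frac{\tanh(\sqrt\mu|\xi|)}{\sqrt\mu|\xi|}.
\]
Its symbol is the phase velocity of linear gravity waves over a flat bottom. Two
shallow water models that retain this velocity are the equation of Whitham
\cite{Whitham},
\begin{equation}\label{eq:W}
  \partial_t\eta+K\partial_x\eta+\frac\epsilon2\partial_x(\eta^2)=0,\qquad x\in\R,
\end{equation}
and the Whitham-Boussinesq system
\begin{equation}\label{eq:WB}
  \begin{dcases}
    \partial_t\eta+\nabla\cdot\bv+\epsilon\nabla\cdot(\eta\bv)=0,\\
    \partial_t\bv+K^2\nabla\eta+\frac\epsilon2\nabla(|\bv|^2)=\mathbf 0,
  \end{dcases}
  \qquad x\in\R^d,\quad d\in\{1,2\},
\end{equation}
due to Hur and Pandey \cite{HP} for $d=1$. The real function $\eta$ is the
elevation of the surface, $1+\epsilon\eta$ is the depth, and $\bv\in\R^d$ is a
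velocity, irrotational when $d=2$. The question is how much dispersion lengthens
the life of a solution.

\subsection{Former well-posedness results}
Energy estimates alone give the hyperbolic time $1/\epsilon$; see \cite{KLPS} for
\eqref{eq:W} and Paulsen \cite{Paulsen} for \eqref{eq:WB}. When $\mu=1$,
Ehrnstr\"om and Wang \cite{EW} reached $1/\epsilon^2$ for \eqref{eq:W} in $H^N$,
$N\ge3$, by a normal form method.

The result that concerns us is due to Pilod, Selberg, Taki, and Tesfahun
\cite[Theorems 1.1 and 1.6]{PSTT}. For $s>1+\frac{5d}8$ they obtained the time
$\epsilon^{-\frac{d+3}4}(\mu/\epsilon)^{\frac14^-}$ for both models. They start
from known local solutions and extend them by means of Strichartz estimates,
applied on short time intervals whose length depends on the frequency. This
technique goes back to \cite{BC,Tataru,BGT,KT,KK}.

More recently, Kamet and Tesfahun \cite{KaTe} obtained the time
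$(\mu^{1/4}/\epsilon)^{4/3}$ for the Whitham equation, which is longer when
$\epsilon<\mu$. They do not subdivide time, but they need $s>\frac{11}4$. They
also treat a system with surface tension, different from \eqref{eq:WB}; see
\cite{TS} for a capillary-gravity Boussinesq system. To our knowledge, the only
earlier proof of the theorems of \cite{PSTT} is the original one.

\subsection{Main results}
Throughout the paper, $\theta$, $\nu$, and $s$ are fixed numbers such that
\begin{equation}\label{eq:par}
  0\le\theta\le\frac14,\qquad \nu:=\theta+\frac{d-1}4<\frac12,\qquad
  s>1+\frac d2+\frac\nu2 .
\end{equation}
Since $\nu\le\frac d4$, the condition $s>1+\frac{5d}8$ allows every
$\theta\in[0,\frac14)$, and also $\theta=\frac14$ if $d=1$. We begin with the
Whitham equation.

\begin{thm}\label{thm:W}
Assume \eqref{eq:par} with $d=1$. There is $c=c(s,\theta)>0$ with the following
property. Let $\epsilon,\mu\in(0,1]$, $R>0$, and
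\[
  T=c\,\epsilon^{-1}\Big(\frac\mu\epsilon\Big)^{\theta}R^{-1-\theta}.
\]
If $\norm{\eta_0}_{H^s}\le R$, then \eqref{eq:W} has exactly one solution
$\eta\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ with $\eta(0)=\eta_0$. It obeys
$\norm{\eta(t)}_{H^s}\le2\norm{\eta_0}_{H^s}$ on $[0,T]$, and
$\eta_0\mapsto\eta$ is continuous from this ball of $H^s$ to $C([0,T];H^s)$.
\end{thm}

For the system we need a solution space and a class of non-cavitating data.

\begin{definition}
The space $V^s_\mu$ has the norm given by
\[
  \norm{(\eta,\bv)}_{V^s_\mu}^2=\norm{\eta}_{H^s}^2+\norm{\bv}_{H^s}^2
  +\sqrt\mu\,\norm{|D|^{\frac12}\bv}_{H^s}^2 .
\]
For $R>0$ and $0<h_0<1\le H_0$, let $\mathcal D(R,h_0,H_0)$ be the set of
$(\eta_0,\bv_0)\in V^s_\mu$ with
\[
  \norm{(\eta_0,\bv_0)}_{V^s_\mu}\le R,\qquad
  h_0\le1+\epsilon\eta_0\le H_0,\qquad \curl\bv_0=0\ \text{ if } d=2 .
\]
\end{definition}

\begin{thm}\label{thm:WB}
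Let $d\in\{1,2\}$ and assume \eqref{eq:par}. There are $c,C>0$, depending only on
$d,s,\theta,h_0,H_0$, with the following property. Let $\epsilon,\mu\in(0,1]$,
$R>0$, and
\[
  T=c\,\epsilon^{-\frac{d+3}4}\Big(\frac\mu\epsilon\Big)^{\theta}
  R^{-\frac{d+3}4-\theta}.
\]
For each datum $(\eta_0,\bv_0)\in\mathcal D(R,h_0,H_0)$, the system \eqref{eq:WB}
has exactly one solution
$(\eta,\bv)\in C([0,T];V^s_\mu)\cap C^1([0,T];V^{s-1}_\mu)$. It obeys
\[
  \sup_{t\in[0,T]}\norm{(\eta,\bv)(t)}_{V^s_\mu}\le C\norm{(\eta_0,\bv_0)}_{V^s_\mu},
\]
and the flow map is continuous from $\mathcal D(R,h_0,H_0)$ to $C([0,T];V^s_\mu)$.
\end{thm}

\begin{remark}
Theorems 1.1 and 1.6 of \cite{PSTT} are the case $s>1+\frac{5d}8$,
$\theta=\frac14-\kappa$, with $\kappa>0$ arbitrarily small; the power of $R$ is
then $-\frac{d+4}4+\kappa$. Given a nonzero datum, take $R$ to be twice its norm,
halve its non-cavitation constant, and put
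$H_0=2(1+\epsilon\norm{\eta_0}_{L^\infty})$. The flow map is then defined and
continuous on a neighborhood of that datum (among curl-free data if $d=2$).
\end{remark}

\begin{remark}
Two further cases come at no cost. For $d=1$ and $\theta=\frac14$, the time is of
order $\mu^{\frac14}\epsilon^{-\frac54}$, without loss. For $d=2$ and $\theta=0$,
it is of order $\epsilon^{-\frac54}$ for all $\mu\in(0,1]$ and $s>\frac{17}8$.
\end{remark}

\subsection{Strategy and outline}
We absorb $\epsilon$ into the unknown and write each model as
\begin{equation}\label{eq:model}
  \partial_tU+LU+B(U,U)=0,\qquad U(0)=f,
\end{equation}
where $L$ is skew-adjoint, $B$ is bilinear, and $f$ has size $a\sim\epsilon R$.
As in \cite{PSTT}, the energy stays bounded while
$\int\norm{\nabla U}_{L^\infty}\dd t$ is small, and dispersion controls this
integral. Each of these two steps is simplified by one observation.

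The first is to read \eqref{eq:model} as
\[
  (\partial_t+L+a\jb D)U=a\jb DU-B(U,U).
\]
On the right, the added term is harmless: like $B(U,U)$, it has size $a^2$ and
loses one derivative. On the left, it makes the propagator integrable in time.
Duhamel's formula then bounds $\nabla U$ directly in $L^1_tL^\infty_x$. This does
the work of the Strichartz estimates, the square function theorem, the partition
of the time interval, and the optimized frequency threshold in
\cite[Sections 2--3]{PSTT}. One may view it as a continuous form of the short
interval technique recalled above. For dispersive estimates in equations that
carry a physical damping, see \cite{AH}.

The second is to use $\sqrt{1+\epsilon\eta}$ as unknown in \eqref{eq:WB}. This is
the sound speed variable of gas dynamics \cite{MUK}, which Ehrnstr\"om, Pei, and
Wang \cite{EPW} applied to the local theory of another bidirectional Whitham
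system. It suits \eqref{eq:WB} particularly well: the system remains exactly
quadratic, and $K$ cancels from the coupling terms in the energy identity. The
energy is then a fixed norm, and the bootstrap involves this norm alone. Bounds on
the depth are read off afterwards along particle paths.

Section \ref{sec:lin} contains the linear estimate, and Section \ref{sec:model}
solves \eqref{eq:model} under three conditions on $B$. These are checked for
\eqref{eq:W} in Section \ref{sec:W} and for \eqref{eq:WB} in Section \ref{sec:WB}.
Besides basic facts on Sobolev spaces, we quote four classical results, each
stated where it is first needed: van der Corput's lemma, the asymptotics of a
Bessel function, the Kato-Ponce commutator estimate, and Moser's composition
estimate.

\subsection{Notation}
\begin{itemize}
\item Constants implied by $\lesssim$ and $\sim$ depend only on $d,s,\theta$,
unless we say otherwise.
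\item We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $J=\jb D$, and $(\cdot,\cdot)$ for the
scalar product of $L^2(\R^d)$.
\item For dyadic $\lambda,N\in2^{\mathbb Z}$, the operators $P_\lambda$ and
$\Pi_N$ are the sharp Fourier projections onto $\{\lambda\le|\xi|<2\lambda\}$ and
$\{|\xi|<N\}$.
\item We set $\Omega=|D|K=\omega(|D|)$. Thus
$\omega(\rho)=\mu^{-1/2}m(\sqrt\mu\rho)$ with $m(\rho)=\sqrt{\rho\tanh\rho}$.
\end{itemize}

\section{Dispersive estimates for linear Whitham-type equations}\label{sec:lin}

We work in either of two scales of real Hilbert spaces $X^r$, $r\ge0$, with norm
$\norm{\cdot}_r$ and scalar product $\jb{\cdot,\cdot}_r$.
\begin{itemize}
\item[(W)] Here $d=1$, $X^r=H^r(\R)$, and $L=K\partial_x$.
\item[(WB)] Here $X^r$ consists of the pairs $U=(\zeta,\bw)$, with $\curl\bw=0$ if
$d=2$, for which
\[
  \norm U_r^2=\norm\zeta_{H^r}^2+\norm{K^{-1}\bw}_{H^r}^2<\infty,
\]
and $LU=(\nabla\cdot\bw,K^2\nabla\zeta)$. We use the same norm and scalar product
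for pairs that are not curl-free.
\end{itemize}
Note that $0<\mathcal T_\mu\le1$, and that $\nabla(\nabla\cdot\bw)=\Delta\bw$ for
curl-free $\bw$. Hence in both cases
\begin{equation}\label{eq:L}
  \norm U_{H^r}\le\norm U_r,\qquad \jb{LU,U}_r=0,\qquad L^2=-\Omega^2,\qquad
  \norm{LU}_r=\norm{\Omega U}_r\le\norm U_{r+1}.
\end{equation}
In particular,
\begin{equation}\label{eq:group}
  e^{-tL}=\cos(t\Omega)-\sin(t\Omega)\,\Omega^{-1}L,
\end{equation}
where $\Omega^{-1}L$ is an isometry of $X^0$.

\subsection{Dispersive decay}
Up to a constant factor, $e^{it\Omega}P_\lambda$ is convolution with
\[
  G_\lambda(x,t)=\int_{\lambda\le|\xi|<2\lambda}e^{i(x\cdot\xi+t\omega(|\xi|))}\dd\xi .
\]
Decay estimates for such kernels are known \cite{DST,Tesfahun,Melinand}. A crude
version is enough here, and we include its proof, which follows the usual lines.

We use two facts from \cite[Chapter VIII, \S1]{Stein}. Van der Corput's lemma
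states that, for smooth real $\varphi$,
\[
  \Big|\int_1^2e^{i\varphi}\psi\dd\rho\Big|\lesssim A^{-1/j}\norm\psi_{C^1}
  \qquad\text{if } |\varphi^{(j)}|\ge A \text{ on } [1,2],
\]
where either $j=2$, or $j=1$ and $\varphi'$ is monotone. Also, for $z$ bounded
away from $0$,
\begin{equation}\label{eq:bessel}
  \int_0^{2\pi}e^{iz\cos\alpha}\dd\alpha
  =\sqrt{8\pi/z}\,\cos\big(z-\tfrac\pi4\big)+O(z^{-3/2}),\qquad z>0.
\end{equation}

\begin{lem}\label{lem:decay}
Let $\ell_\lambda=\lambda^3\jb\lambda^{-5/2}$. For all $x$ and all $t\ne0$,
\[
  |G_\lambda(x,t)|\lesssim\lambda^d\mu^{-2\theta}(\ell_\lambda|t|)^{-2\nu}.
\]
\end{lem}

\begin{proof}
Differentiation gives
\[
  m'=\frac{\tanh\rho+\rho\sech^2\rho}{2m},\qquad
  -m''=\frac{(\tanh\rho-\rho\sech^2\rho)^2+4\rho^2\tanh^2\rho\,\sech^2\rho}{4m^3}.
\]
Both are positive for $\rho>0$, and their behavior at $0$ and $\infty$ shows that
$m'\sim\jb\rho^{-1/2}$ and $-m''\sim\rho\jb\rho^{-5/2}$. By conjugation we may
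take $t>0$. Put $\tau=\ell_\lambda t$ and $\phi(\rho)=t\omega(\lambda\rho)$. Since
$\mu\le1$, there is an absolute constant $c_0>0$ such that
\[
  \phi'\ge c_0\tau\quad\text{and}\quad-\phi''\ge c_0\mu\tau\qquad\text{on }[1,2].
\]
Van der Corput's lemma with $j=2$ gives, uniformly in $y\in\R$,
\begin{equation}\label{eq:radial}
  \Big|\int_1^2e^{i(\phi(\rho)+y\rho)}\rho^{\frac{d-1}2}\dd\rho\Big|
  \lesssim\min\{1,(\mu\tau)^{-1/2}\}\le(\mu\tau)^{-2\theta}.
\end{equation}
This settles the case $d=1$.

Let $d=2$, so that $2\nu=\frac12+2\theta<1$. The claim is trivial for $\tau\le1$,
so let $\tau>1$. With $y=\lambda|x|$,
\[
  \lambda^{-2}G_\lambda(x,t)=\int_0^{2\pi}\!\!\int_1^2
  e^{i(\phi(\rho)+y\rho\cos\alpha)}\rho\dd\rho\dd\alpha .
\]
If $y\le c_0\tau/2$, the inner integral is $O(\tau^{-1})$ by van der Corput's lemma
with $j=1$. Otherwise we integrate first in $\alpha$, and
\eqref{eq:bessel}--\eqref{eq:radial} give
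$O(\tau^{-1/2}(\mu\tau)^{-2\theta}+\tau^{-3/2})$. Both bounds are
$O(\mu^{-2\theta}\tau^{-2\nu})$.
\end{proof}

\subsection{The inhomogeneous equation}
The next estimate is all that the nonlinear argument needs from dispersion.

\begin{prop}\label{prop:damped}
Let $a,T>0$, $U\in C^1([0,T];X^s)$, and $F=\partial_tU+LU$. Then
\begin{equation}\label{eq:damped}
  \int_0^T\norm{\nabla U}_{L^\infty}\dd t\lesssim\mu^{-\theta}a^{\nu-1}
  \Big(\norm{U(0)}_{s-1}+\int_0^T\big(\norm F_{s-1}+a\norm U_s\big)\dd t\Big).
\end{equation}
\end{prop}

\begin{proof}
We first claim that, for $\gamma>0$ and scalar $u\in L^2$,
\begin{equation}\label{eq:hom}
  \int_0^\infty e^{-\gamma t}\norm{e^{\pm it\Omega}P_\lambda u}_{L^\infty}\dd t
  \lesssim A_\lambda\norm u_{L^2},\qquad
  A_\lambda:=\mu^{-\theta}\lambda^{\frac d2}\ell_\lambda^{-\nu}\gamma^{\nu-1}.
\end{equation}
This is the $TT^*$ argument in its most elementary form. The left side is the
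supremum of $|(u,\int e^{\mp it\Omega}P_\lambda g(t)\dd t)|$ over test functions
$g$ on $\R^d\times(0,\infty)$ with $\norm{g(t)}_{L^1}\le e^{-\gamma t}$. Expanding
the square and using Lemma \ref{lem:decay}, we find
\[
  \Big\|\int_0^\infty e^{\mp it\Omega}P_\lambda g(t)\dd t\Big\|_{L^2}^2
  \lesssim\mu^{-2\theta}\lambda^d\ell_\lambda^{-2\nu}
  \int_0^\infty\!\!\int_0^\infty\frac{e^{-\gamma(t+t')}}{|t-t'|^{2\nu}}\dd t\dd t'
  \sim A_\lambda^2,
\]
because $2\nu<1$. This proves \eqref{eq:hom}.

Now take $\gamma=a\jb\lambda$. Since $(\partial_t+L+\gamma)U=F+\gamma U$,
\[
  P_\lambda U(t)=e^{-t(L+\gamma)}P_\lambda U(0)
  +\int_0^te^{-(t-t')(L+\gamma)}P_\lambda(F+\gamma U)(t')\dd t'.
\]
Let $M$ denote the bracket in \eqref{eq:damped}. By \eqref{eq:group}, by
\eqref{eq:hom} for each component, and by Fubini's theorem,
\begin{align*}
  \int_0^T\norm{\nabla P_\lambda U}_{L^\infty}\dd t
  &\lesssim\lambda A_\lambda\Big(\norm{P_\lambda U(0)}_0
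    +\int_0^T\norm{P_\lambda(F+\gamma U)}_0\dd t\Big)\\
  &\lesssim\lambda A_\lambda\jb\lambda^{1-s}M
  =\mu^{-\theta}a^{\nu-1}M\,\lambda^{1+\frac d2-3\nu}\jb\lambda^{\frac{7\nu}2-s}.
\end{align*}
The sum over $\lambda\in2^{\mathbb Z}$ converges, since \eqref{eq:par} gives
$1+\frac d2-3\nu>0$ and $1+\frac d2+\frac\nu2-s<0$.
\end{proof}

\section{Existence time for the general model}\label{sec:model}

Let $B$ be a bilinear map such that $B(U,U)\in X^{s-1}$ for $U\in X^s$. Assume
that, for $U,V\in X^s$,
\begin{align}
  \norm{B(U,V)}_r&\lesssim\norm U_r\norm V_s, & r&\in\{0,s-1\},\label{B1}\\
  |\jb{B(U,V),V}_0|&\lesssim\norm U_s\norm V_0^2,\label{B2}\\
  |\jb{B(U,U),U}_r|&\lesssim\norm{\nabla U}_{L^\infty}\norm U_r^2,
   & r&\in\{s,s+1\}.\label{B3}
\end{align}
The last bound is required only when $\widehat U$ has compact support.

\begin{thm}\label{thm:model}
There is $c=c(d,s,\theta)>0$ with the following property. Let $a>0$ and
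$T=c\mu^\theta a^{-1-\nu}$. If $f\in X^s$ and $\norm f_s\le a$, then
\eqref{eq:model} has a solution $U\in C([0,T];X^s)\cap C^1([0,T];X^{s-1})$, which
is unique in $L^\infty(0,T;X^s)$ and satisfies
\begin{equation}\label{eq:bounds}
  \sup_{t\in[0,T]}\norm{U(t)}_s\le2\norm f_s,\qquad
  \int_0^T\norm{\nabla U}_{L^\infty}\dd t\le1 .
\end{equation}
The map $\Phi:f\mapsto U$ is continuous from this ball to $C([0,T];X^s)$.
\end{thm}

\begin{proof}
The lifespan is obtained in Step 1. Steps 2 and 3 are standard and are included to
keep the proof independent of any local theory.

\smallskip\noindent\emph{Step 1: a priori bounds.}
For $N\ge1$, let $U_N$ be the maximal solution of the ordinary differential
equation
\[
  \partial_tU_N+LU_N+\Pi_NB(U_N,U_N)=0,\qquad U_N(0)=\Pi_Nf,
\]
in $\Pi_NX^0$, and let $I(t)=\int_0^t\norm{\nabla U_N}_{L^\infty}\dd t'$. By
\eqref{eq:L}, \eqref{B3}, and Gr\"onwall's lemma,
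\begin{equation}\label{eq:gronwall}
  \norm{U_N(t)}_r\le e^{CI(t)}\norm{\Pi_Nf}_r,\qquad r\in\{s,s+1\}.
\end{equation}
Suppose that $t\le T$ and $\norm{U_N}_s\le2a$ on $[0,t]$. Put
$\delta=\mu^{-\theta}a^\nu$, so that $\delta aT=c$. The Sobolev embedding gives
$I(t)\lesssim aT$. Proposition \ref{prop:damped} and \eqref{B1} give
$I(t)\lesssim\delta(1+aT)=\delta+c$. Therefore
\[
  I(t)\lesssim\min\{aT,\delta\}+c\le\sqrt c+c .
\]
Fix $c$ so small that this forces $I(t)\le1$ and $e^{CI(t)}\le\frac32$. Then
\eqref{eq:gronwall} improves the assumed bound $2a$ to $\frac32a$. By continuity,
$U_N$ exists on $[0,T]$, with $I(T)\le1$ and $e^{CI(T)}\le\frac32$.

\smallskip\noindent\emph{Step 2: existence and uniqueness.}
In the rest of this proof, constants may also depend on $a$ and $T$. Let
$U,V\in L^\infty(0,T;X^s)$ solve the equation in \eqref{eq:model} with right-hand
sides $E,E'\in L^\infty(0,T;X^0)$. Then $Z=U-V$ is Lipschitz in time with values in
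$X^0$, and
\[
  \partial_tZ+LZ+B(U,Z)+B(Z,V)=E-E'.
\]
We pair this with $Z$ in $X^0$ and use \eqref{B1}, \eqref{B2}, and Gr\"onwall's
lemma to get
\begin{equation}\label{eq:diff}
  \sup_{[0,T]}\norm Z_0\le e^{C\int_0^T(\norm U_s+\norm V_s)\dd t}
  \Big(\norm{Z(0)}_0+\int_0^T\norm{E-E'}_0\dd t\Big).
\end{equation}
This proves uniqueness. For $U_N$ the right-hand side is $(1-\Pi_N)B(U_N,U_N)$,
which is $O(N^{1-s})$ in $X^0$. Hence $(U_N)$ is Cauchy in $C([0,T];X^0)$, and by
interpolation in $C([0,T];X^r)$ for all $r<s$. The limit $U=\Phi(f)$ solves
\eqref{eq:model} and inherits \eqref{eq:bounds}. For data in the ball and
$t\in[0,T]$, \eqref{eq:diff} and \eqref{eq:gronwall} also give
\begin{equation}\label{eq:two}
  \norm{\Phi(f)(t)-\Phi(f')(t)}_0\lesssim\norm{f-f'}_0,\qquad
  \norm{\Phi(f)(t)}_{s+1}\le2\norm f_{s+1}\ \text{ if } f\in X^{s+1}.
\end{equation}

\smallskip\noindent\emph{Step 3: continuity.}
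We use the argument of Bona and Smith \cite{BS} in a dyadic form, as in
\cite{ABITZ}. For $\lambda\ge1$, comparing $\Phi(f)$ with $\Phi(\Pi_\lambda f)$
through \eqref{eq:two} yields
\[
  \norm{P_\lambda\Phi(f)(t)}_s\lesssim\lambda^s\norm{(1-\Pi_\lambda)f}_0
  +\lambda^{-1}\norm{\Pi_\lambda f}_{s+1}.
\]
We square and sum over $\lambda\ge N$. At each frequency of $f$ the two sums are
geometric, so
\[
  \sup_{t\in[0,T]}\norm{(1-\Pi_N)\Phi(f)(t)}_s\lesssim\norm{\min\{1,J/N\}f}_s .
\]
The right side tends to $0$ as $N\to\infty$, uniformly on compact subsets of the
ball. Each $\Pi_N\Phi$ is a Lipschitz map into $C([0,T];X^s)$, by \eqref{eq:two}.
Thus $\Phi$ takes values in $C([0,T];X^s)$ and is continuous. Finally, the equation
and \eqref{B1} give $\partial_tU\in C([0,T];X^{s-1})$.
\end{proof}

\section{The Whitham equation}\label{sec:W}

\subsection{Product and commutator estimates}
Since $s-1>\frac d2$, the space $H^{s-1}$ is an algebra contained in $L^\infty$.
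Thus
\begin{equation}\label{eq:prod}
  \norm{fg}_{H^r}\lesssim\norm f_{H^r}\norm g_{H^{s-1}},\qquad r\in\{0,s-1\}.
\end{equation}
We also recall the Kato-Ponce estimate \cite{KP}, in its form for general
multipliers (\cite{Lannes06}, \cite[Proposition B.8]{Lannes13}). Let $r>0$, and let
$\sigma$ be smooth with $|\partial^\alpha\sigma(\xi)|\le C_\alpha\jb\xi^{r-|\alpha|}$
for all multi-indices $\alpha$. Then, for $f,g\in H^\infty(\R^d)$,
\begin{equation}\label{eq:KP}
  \norm{[\sigma(D),f]\nabla g}_{L^2}\le C\big(\norm{\nabla f}_{L^\infty}\norm g_{H^r}
  +\norm f_{H^r}\norm{\nabla g}_{L^\infty}\big),
\end{equation}
where $C$ depends only on $d$, $r$, and finitely many $C_\alpha$.

\subsection{Proof of Theorem \ref{thm:W}}
The function $U=\epsilon\eta$ solves \eqref{eq:model} in the setting (W), with
$B(U,V)=U\partial_xV$. The bound \eqref{B1} follows from \eqref{eq:prod}.
Integration by parts gives
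\[
  \jb{B(U,V),V}_r=([J^r,U]\partial_xV,J^rV)-\frac12\int\partial_xU\,(J^rV)^2\dd x .
\]
For $r=0$ this yields \eqref{B2}. For $V=U$ it yields \eqref{B3}, by
\eqref{eq:KP}. Now apply Theorem \ref{thm:model} with $a=\epsilon R$. \qed

\section{The Whitham-Boussinesq system}\label{sec:WB}

\subsection{Product and commutator estimates}
We need versions of \eqref{eq:prod} and \eqref{eq:KP} with the weight $K^{-1}$. The
third bound below is \cite[Lemma 5.7]{PSTT}; we give a shorter derivation from
\eqref{eq:KP}.

\begin{lem}\label{lem:K}
Uniformly in $\mu\in(0,1]$, and for $f,g\in H^\infty(\R^d)$,
\begin{align}
  \norm{K^{-1}(fg)}_{H^r}&\lesssim\norm{K^{-1}f}_{H^r}\norm{K^{-1}g}_{H^{s-1}},
  \label{K1}\\
  \norm{[K^{-1},f]\nabla g}_{L^2}&\lesssim\norm f_{H^s}\norm{K^{-1}g}_{L^2},
  \label{K2}\\
  \norm{[J^rK^{-1},f]\nabla g}_{L^2}&\lesssim
  \norm{\nabla f}_{L^\infty}\norm{K^{-1}g}_{H^r}
  +\norm{K^{-1}f}_{H^r}\norm{\nabla g}_{L^\infty},\label{K3}
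\end{align}
where $r\in\{0,s-1\}$ in \eqref{K1} and $r\in\{s,s+1\}$ in \eqref{K3}.
\end{lem}

\begin{proof}
The symbol of $K^{-1}$ is $k(\xi)=k_1(\sqrt\mu\xi)$, where
$k_1(\xi)=(|\xi|\coth|\xi|)^{1/2}\sim\jb\xi^{1/2}$ is a smooth symbol of order
$\frac12$. In particular $k(\xi+\xi')\lesssim k(\xi)k(\xi')$. So \eqref{K1} follows
from \eqref{eq:prod}, applied to the functions with Fourier transforms
$k|\widehat f|$ and $k|\widehat g|$.

As functions of $|\xi|$, the symbol $k$ increases and $k/|\xi|$ decreases. Hence
$k(\xi)/k(\xi')$ lies between $1$ and $|\xi|/|\xi'|$, and
\[
  |k(\xi)-k(\xi')|\,|\xi'|\le|\xi-\xi'|\,k(\xi').
\]
Young's inequality and $\norm{|\xi|\widehat f}_{L^1}\lesssim\norm f_{H^s}$ now give
\eqref{K2}.

Finally, let $p=1+\mu^{1/4}\jb\xi^{1/2}$, so that $p\sim k$. Since
$\sqrt\mu\jb\xi\le\jb{\sqrt\mu\xi}$, we have
$|\partial^\alpha k|+|\partial^\alpha p|\le C_\alpha\, p\jb\xi^{-|\alpha|}$. Thus
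$b=k/p$ is a symbol of order $0$, uniformly in $\mu$, and
\[
  J^rK^{-1}=b(D)J^r+\mu^{\frac14}b(D)J^{r+\frac12}.
\]
Applying \eqref{eq:KP} to both terms proves \eqref{K3}, because
$\norm g_{H^r}+\mu^{1/4}\norm g_{H^{r+1/2}}\sim\norm{K^{-1}g}_{H^r}$.
\end{proof}

\subsection{Energy estimates for \eqref{eq:WB}}
Define $U=(\zeta,\bw)$ by
\begin{equation}\label{eq:change}
  \zeta=2\big(\sqrt{1+\epsilon\eta}-1\big),\qquad\bw=\epsilon\bv,
  \qquad\text{so that}\qquad\epsilon\eta=\zeta+\tfrac14\zeta^2 .
\end{equation}
With $q=1+\frac12\zeta$ the depth is $q^2$, and \eqref{eq:WB} multiplied by
$\epsilon$ reads
\begin{equation}\label{eq:sym}
  q\,\big(\partial_t\zeta+\bw\cdot\nabla\zeta+q\nabla\cdot\bw\big)=0,\qquad
  \partial_t\bw+K^2(q\nabla\zeta)+\tfrac12\nabla(|\bw|^2)=\mathbf 0 .
\end{equation}
For curl-free $\bw$ we have $\frac12\nabla(|\bw|^2)=(\bw\cdot\nabla)\bw$. After
the first equation is divided by $q$, the system is therefore \eqref{eq:model} in
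the setting (WB), where, for $V=(\zeta',\bw')$,
\[
  B(U,V)=\Big(\bw\cdot\nabla\zeta'+\tfrac12\zeta\,\nabla\cdot\bw',\
  (\bw\cdot\nabla)\bw'+\tfrac12K^2(\zeta\nabla\zeta')\Big).
\]

\begin{prop}\label{prop:B}
This map $B$ satisfies the assumptions of Section \ref{sec:model}.
\end{prop}

\begin{proof}
By density we may take $U,V\in H^\infty$. The second component of $B(U,U)$ is a
gradient, and \eqref{B1} follows from \eqref{eq:prod} and \eqref{K1}.

Put $\Lambda=J^rK^{-1}$. The factor $K^2$ in $B$ cancels the weight in the scalar
product:
\[
  (\Lambda K^2(\zeta\nabla\zeta'),\Lambda\bw')=(J^r(\zeta\nabla\zeta'),J^r\bw').
\]
Commuting the multipliers with $\zeta$ and $\bw$ and integrating by parts, we
obtain
\begin{align*}
  \jb{B(U,V),V}_r
  &=([\Lambda,\bw]\cdot\nabla\bw',\Lambda\bw')
   +([J^r,\bw]\cdot\nabla\zeta',J^r\zeta')\\
  &\quad+\tfrac12([J^r,\zeta]\nabla\cdot\bw',J^r\zeta')
   +\tfrac12([J^r,\zeta]\nabla\zeta',J^r\bw')\\
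  &\quad-\frac12\int\Big\{(\nabla\cdot\bw)\big(|J^r\zeta'|^2+|\Lambda\bw'|^2\big)
   +(J^r\zeta')\,\nabla\zeta\cdot J^r\bw'\Big\}\dd x .
\end{align*}
The integral is $O(\norm{\nabla U}_{L^\infty}\norm V_r^2)$. If $r=0$, only the
first commutator is nonzero, and \eqref{K2} gives \eqref{B2}. If $V=U$ and
$r\in\{s,s+1\}$, we bound the first commutator by \eqref{K3} and the other three by
\eqref{eq:KP}, which gives \eqref{B3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:WB}}
It remains to pass between $(\eta,\bv)$ and $U$. Constants may now depend on $h_0$
and $H_0$. Since $k^2\sim1+\sqrt\mu|\xi|$, the norms of $V^r_\mu$ and $X^r$ are
equivalent, uniformly in $\mu$. We use Moser's composition estimate
\cite[Section 2.8]{BCD}: if $\Psi\in C^\infty(\R)$, $\Psi(0)=0$, and $s>\frac d2$,
then $u\mapsto\Psi(u)$ is continuous on $H^s$ and
\[
  \norm{\Psi(u)}_{H^s}\le C\norm u_{H^s},
\]
where $C$ depends only on $d$, $s$, $\Psi$, and a bound for $\norm u_{L^\infty}$.

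\smallskip\noindent\emph{Existence and continuity.}
Choose $\Psi$ equal to $2(\sqrt{1+y}-1)$ for $h_0\le1+y\le H_0$. Then
\eqref{eq:change} maps the data in $\mathcal D(R,h_0,H_0)$ continuously to data
$f\in X^s$ with
\[
  \norm f_s\le C_0\epsilon\norm{(\eta_0,\bv_0)}_{V^s_\mu}.
\]
Theorem \ref{thm:model} with $a=C_0\epsilon R$ gives a solution $U$ up to the
stated time. Set $\epsilon\eta=\zeta+\frac14\zeta^2$ and $\epsilon\bv=\bw$. By
\eqref{eq:sym}, this pair solves \eqref{eq:WB}. Since $H^s$ and $H^{s-1}$ are
algebras, it has the stated regularity and depends continuously on the datum.

\smallskip\noindent\emph{The bound.}
The function $q=1+\frac12\zeta$ is $C^1$ and satisfies
$(\partial_t+\bw\cdot\nabla)q=-\frac12q\,\nabla\cdot\bw$. Integrating along the
flow of $\bw$ and using \eqref{eq:bounds}, we get
\[
  e^{-1}\sqrt{h_0}\le q\le e\sqrt{H_0}\qquad\text{on }\R^d\times[0,T].
\]
So $\norm\zeta_{L^\infty}\lesssim1$, and Moser's estimate gives
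$\epsilon\norm\eta_{H^s}\lesssim\norm\zeta_{H^s}$. Consequently,
\[
  \epsilon\norm{(\eta,\bv)(t)}_{V^s_\mu}\lesssim\norm{U(t)}_s\le2\norm f_s
  \lesssim\epsilon\norm{(\eta_0,\bv_0)}_{V^s_\mu}.
\]

\smallskip\noindent\emph{Uniqueness.}
Let $(\eta,\bv)$ be any solution in the stated class with the same datum. Since
$\partial_t\bv$ is a gradient, $\bv$ remains curl-free. The depth
$h=1+\epsilon\eta$ satisfies
$(\partial_t+\epsilon\bv\cdot\nabla)h=-\epsilon h\nabla\cdot\bv$, so it has a
positive lower bound on $\R^d\times[0,T]$. Hence \eqref{eq:change} defines a
solution of \eqref{eq:model} in $L^\infty(0,T;X^s)$ with datum $f$. By Theorem
\ref{thm:model}, it equals $U$. \qed

\end{document}
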